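# Structuring Cyclic Workflow Nets in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The structuring problem asks whether a concurrent process model has an equivalent model built from nested blocks for sequence, choice, parallelism and iteration. It has been solved for acyclic models by means of unfoldings, and left open for models with arbitrary cycles. We adapt the reduction technique of Esparza and Hoffmann to solve it for sound free choice workflow nets with arbitrary cycles. If decisions are observable, a net can be structured up to fully concurrent bisimilarity iff it avoids two obstacles: an N-shaped causal pattern and a loop with two exits. Both can be detected in polynomial time, and in their absence three reduction rules compute the structured model. If only the partially ordered runs must be preserved, then decisions may be silent, and the N is the only obstacle.

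## 1 Introduction

Notations for business processes, like BPMN or EPCs, let a modeler connect splits and joins freely. Many languages and tools require properly nested blocks instead. Examples are the structured activities of BPEL and the process trees of process mining. The *structuring problem* asks which models have an equivalent block-structured form, and how to compute it. Tasks may be duplicated, but no auxiliary variables may be added, and concurrent tasks must remain concurrent.

For sequential programs the answer is classical: by a theorem of Kosaraju [13], the only obstacle is a loop with two exits. Kiepuszewski, ter Hofstede and Bussler [12] raised the question for workflows in 2000, and showed that concurrency creates new obstacles (see also [15]). Polyvyanyy, García-Bañuelos and Dumas [18] stated the problem in terms of sound free choice workflow nets and fully concurrent bisimilarity, and solved the acyclic case.

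Two questions remain. The first concerns cycles. The method of [18] and its refinement [19] do not handle loops that overlap with parallel branches. First steps are discussed in [17], but to our knowledge neither a characterization nor a decision procedure is known. The second concerns complexity. The method works on a prefix of the unfolding, and has no polynomial bound even for acyclic models.

In this paper we answer both questions. We show that a net with no N in its causal order is equivalent to a hierarchy of state machines of cubic size, which we call its *chart*. A net can be structured iff it has no N and its minimal chart has no loop with two exits. This can be decided in polynomial time, and the structured model, with shared subterms, can be computed in polynomial time. Labels may repeat, and forks and joins may be silent.

Our approach comes from Esparza and Hoffmann [6], who compute the input/output relation of a colored workflow net. Their idea is to collapse the concurrent activity between *synchronizers* into single steps. What remains is essentially a state machine, which is removed by *merge*, *iteration* and *shortcut* rules. We follow this plan with terms in place of relations. Their completeness theorem does not carry over, because their reduction forgets the causal order and may move a decision to an earlier point. We therefore locate the synchronization points by means of the causal order, and we restrict the guards of the rules.

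The result above treats the outcome of a decision as observable, as is usual for flowcharts. This amounts to labelling each outgoing flow of a decision with its condition. For nets with silent decisions we solve the problem up to equality of partially ordered runs, also in polynomial time. We do not treat weak bisimilarity in the presence of silent decisions.

*Other related work.* Kourani, Park and van der Aalst [14] translate separable workflow nets into a richer hierarchical language, which has arbitrary partial orders and choice graphs as blocks. Esparza, Muscholl and Walukiewicz [8] decompose sound negotiations hierarchically for the purpose of static analysis. The sequential part of our argument is a version of Kosaraju's theorem, and is close to the loop elimination of Grabmayer and Fokkink [11]. Further sources are named where they are used.

Section 2 defines nets and structured models. Section 3 studies the causal order, and Section 4 constructs the chart. Section 5 gives the rules and the main theorem, and Section 6 concludes. Full proofs are in the appendix.

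## 2 Workflow Nets and Structured Models

**Definition 1 (Workflow net).** A *workflow net* $\mathcal W=(P,T,F,i,o)$ is a Petri net in which the place $i$ has no incoming arcs, the place $o\ne i$ has no outgoing arcs, and every node lies on a path from $i$ to $o$. A marking is *reachable* if it can be reached from $\{i\}$. The net is *sound* if $\{o\}$ can be reached from every reachable marking, and every transition is enabled at some reachable marking. It is *free choice* if any two transitions have equal or disjoint presets.

A *cluster* consists of a preset ${}^\bullet t$ and all transitions with this preset. Every node $x\ne o$ lies in exactly one cluster $[x]$. A marking enables all transitions of a cluster or none.

From now on, a *net* is a sound free choice workflow net with a labelling $\ell:T\to\Sigma\cup\{\tau\}$. Transitions labelled $\tau$ are *silent*, and the others are *visible*. A *connector* is a silent transition that is the only transition of its cluster. A net has *visible choices* if all its silent transitions are connectors.

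We use two published properties of sound free choice workflow nets.

- **Safety** [1]. No reachable marking puts two tokens on a place.
- **Lucency** [2]. Two reachable markings that enable the same transitions are equal.

A *run from $M$* is a firing sequence from $M$ to $\{o\}$. Its positions are called *events*, and a *$c$-event* is an occurrence of a transition of the cluster $c$. The *causal order* $<$ is the transitive closure of "produces a token consumed by". A run can be reordered in any way that respects $<$. By safety, the $c$-events of a run are totally ordered, and the first one is minimal iff $M$ enables $c$.

**Definition 2 (N-free).** Four events form an *N* if $e_1<e_3$, $e_2<e_3$, $e_2<e_4$, and the other three pairs are incomparable. A net is *N-free* if no run from $\{i\}$ contains an N of visible events.

A nonempty finite order is N-free iff it is built from single points by series and parallel composition [20].

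### 2.1 An example

In the following net every transition is labelled by its name.

$$
\begin{array}{lll}
s: i\to p,r \qquad & u: r\to q' \qquad & \mathit{redo}: p',q'\to p,q\\
a: p\to p' & b: q\to q' & \mathit{ok}: p',q'\to o
\end{array}
$$

The tasks $a$ and $b$ are repeated in parallel until the result is accepted. In the first round $u$ replaces $b$, so the loop is entered in the middle of a parallel block.

### 2.2 Behaviors and equivalence

We present fully concurrent bisimilarity [3] by means of causal trees [4]. A *behavior* is a finitely branching tree in which every node can reach a leaf. Each edge carries a label from $\Sigma$ and the set of earlier positions on its path that cause it. A path from the root is a *history*, and it is *complete* if it ends in a leaf. Behaviors are *equivalent*, written $\sim$, if they are bisimilar, where matching edges must have the same label and the same causes.

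A behavior is *connected* if all its complete histories are nonempty connected orders. Its *width* is the largest size of an antichain in a history.

The behavior of a net with visible choices is the tree of sequences of visible transitions that can occur from $\{i\}$, with their labels and causal order. Connectors are never in conflict, so we fire them as soon as they are enabled.

**Definition 3 (Structured model).** *Terms* $Q$ and *guarded terms* $G$ are given by

$$Q::=1\mid G\mid Q;Q\mid Q\parallel Q\mid G*G,\qquad G::=a\mid G;Q\mid G+G\qquad(a\in\Sigma).$$

A net with visible choices is *structurable* if its behavior is equivalent to that of a term.

Here $1$ is a single node, $a$ is a single edge, and $+$ identifies roots. The behavior $Q;R$ attaches $R$ to every leaf of $Q$, with every event of $Q$ causing every event of $R$. The behavior $Q\parallel R$ interleaves $Q$ and $R$ without adding causes. The while loop $G*H$ is the solution of $Z=G;Z+H$. A loop with a forward part $Q$ is written $Q;((G;Q)*H)$. By induction on depth, $\sim$ is a congruence, and guarded equations have unique solutions up to $\sim$.

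## 3 Causality in Free Choice Nets

In this section choices need not be visible. We start with a variant of the pointing allocations of [5].

**Lemma 1.** *One can select, in polynomial time, one transition in each cluster such that every maximal firing sequence of selected transitions from a reachable marking ends in $\{o\}$ and fires no cluster twice.*

**Definition 4 (Pending cluster).** A *connector path to a cluster $c$* is a path from a place to a place of $c$ whose transitions, if any, are connectors outside $c$. The cluster $c$ is *pending* at $M$ if such a path starts at a place marked by $M$.

In any run from $M$ we can follow the token along this path, and we arrive at a $c$-event. So a pending cluster fires in every run.

Let $d$ be pending, and fire selected transitions outside $d$ as long as possible. The resulting marking is not $\{o\}$, so it enables exactly $d$. By lucency it depends only on $d$, and we denote it by $I(d)$. It is the *blocking marking* of [10].

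**Definition 5 (Waiting).** We write $d\prec c$ if $c\neq d$ and $c$ is pending at $I(d)$. We write $d\preceq c$ if $d\prec c$ or $d=c$.

The next lemma says that the order between pending clusters depends neither on the marking nor on the decisions taken. A related fact for acyclic negotiations underlies the analysis of races in [7].

**Lemma 2.** *The relation $\prec$ can be computed in polynomial time. In every run from a reachable marking $M$:*

(a) *following a token of $M$ along a connector path to $c$ leads to the first $c$-event;*

(b) *if $c\neq d$ are pending at $M$, then the first $d$-event is below the first $c$-event iff $d\prec c$.*

**Theorem 1.** *N-freeness of a net can be decided in polynomial time.*

*Proof Sketch.* An N is witnessed by three chains of tokens. By Lemma 2, whether one token can advance while the other two stay depends only on their places. So it suffices to search a graph on triples of places.

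## 4 Fragments and Charts

In this section choices are visible, and "event" means "visible event" unless stated otherwise. A marking is *stable* if it enables no connector. Firing connectors from a reachable marking leads to a unique stable marking, its *closure*.

**Definition 6 (Fragment).** A *fragment* $(M,B)$ consists of a reachable stable marking $M$ and a set $B$ of clusters enabled at $M$. These clusters are *frozen*, and the other enabled clusters are *active*. The behavior $[\![M,B]\!]$ consists of the histories from $M$ that fire no frozen cluster.

By Lemma 1 every history of a fragment can be completed. By lucency all complete histories lead to the same marking $I(B)$, which enables exactly $B$.

Like the synchronizers of [6], the marking $M'$ of the next lemma is a point at which parallel activity has ended. It allows us to treat that activity as one step.

**Lemma 3.** *Let $(M,B)$ be a fragment of an N-free net with at least two active clusters. One can compute in polynomial time a marking $M'$ and fragments $(M,B_1),\dots,(M,B_k)$, $k\ge2$, whose behaviors are connected and whose active sets partition that of $(M,B)$, such that*

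$$[\![M,B]\!]=\big([\![M,B_1]\!]\parallel\dots\parallel[\![M,B_k]\!]\big);[\![M',B]\!].$$

Repeated use of this lemma can produce exponentially many fragments, because $M$ records the context. We show that little of the context matters.

For a visible transition $t$, consider the visible clusters to which a connector path leads from $t^\bullet$. Let $\mathit{next}(t)$ contain those $c$ among them for which none of them satisfies $d\prec c$. An event $f$ *covers* $e$ if $e<f$ and no event lies in between.

**Lemma 4.** *In every run, the events covering an occurrence $e$ of $t$ are the first $c$-events after $e$, for $c\in\mathit{next}(t)$.*

In a run from $M$, call the first $d$-events with $d\in B$ *frozen*. The *part* of $(M,B)$ is the set of events that are neither frozen nor above a frozen event. The parts are exactly the complete histories of the fragment.

**Definition 7 (Boundary).** A set $X$ of clusters is a *boundary* of $(M,B)$ if

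- (B1) for every $c\in X$ there is $d\in B$ with $d\prec c$, and
- (B2) in every run from $M$, every event outside the part that covers an event of the part has its cluster in $X$.

The empty set is a boundary of $(M,\emptyset)$. A boundary of $(M,B)$ is also a boundary of every $(M',B)$ reached by one of its histories.

**Lemma 5.** (a) *Two fragments with the same active set and a common boundary have the same behavior.*

(b) *If the net is N-free, $[\![M,B]\!]$ is connected, and $t$ is the last transition of any of its complete histories, then $\mathit{next}(t)$ is a boundary of $(M,B)$.*

**Definition 8 (Chart).** A *chart* is a finite set of states, one of them the *root*. Every state $s$ has a behavior $[\![s]\!]$ of finite width, and is of one of three kinds.

- The unique *final* state has behavior $1$.
- A *choice* state has edges $s\xrightarrow{a_j}s_j$, at least one, and $[\![s]\!]\sim\sum_j a_j;[\![s_j]\!]$.
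- A *fork* state has one edge $s\to s'$ and *branches* $s_1,\dots,s_k$, $k\geq 2$, with connected behaviors, and $[\![s]\!]\sim([\![s_1]\!]\parallel\dots\parallel[\![s_k]\!]);[\![s']\!]$.

Every state is accessible from the root through edges and branches.

Branches do not count as edges. Since behaviors have complete histories, every state has a path to the final state. The width does not increase along an edge, and it decreases from a fork to a branch.

**Theorem 2.** *For every N-free net with visible choices one can compute in polynomial time a chart with $O(|T|^3)$ states whose root has the behavior of the net.*

Since labels may repeat, different states can be equivalent. The next lemma is a unique decomposition property, of the kind known for Basic Parallel Processes [9].

**Lemma 6.** *On the states of any charts, $\sim$ is the coarsest equivalence such that*

- *related states are of the same kind;*
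- *related choice states have the same set of pairs (label, class of the target);*
- *related forks have the same multiset of classes of branches, and related targets.*

So partition refinement computes $\sim$ in polynomial time. Identifying equivalent states yields the *minimal chart* of the net.

## 5 Reduction Procedure

We introduce a variable $Y_s$ standing for $[\![s]\!]$, and label the edge of a fork by $Y_{s_1}\parallel\dots\parallel Y_{s_k}$. The chart is now a state machine whose edges carry terms. We use the three rules of [6] with the following guards.

**Definition 9 (Merge rule).**
**Guard:** There are two edges from $s$ to $s'$, labelled $G$ and $H$.
**Action:** Replace them by one edge labelled $G+H$.

**Definition 10 (Iteration rule).**
**Guard:** The state $s$ has exactly two outgoing edges, $s\xrightarrow{G}s$ and $s\xrightarrow{H}s'$ with $s'\ne s$.
**Action:** Replace them by $s\xrightarrow{G*H}s'$.

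**Definition 11 (Shortcut rule).**
**Guard:** The state $s$ has exactly one outgoing edge, $s\xrightarrow{R}s'$.
**Action:** Record the definition $Y_s:=R;Y_{s'}$, replace every edge $r\xrightarrow{Q}s$ by $r\xrightarrow{Q;R}s'$, and delete $s$.

The last rule corresponds to the d-shortcut rule of [6]. Their general shortcut rule would turn $a;(b+c)$ into the inequivalent $a;b+a;c$.

**Definition 12 (Loop, exit).** A *loop* is a set of states that induces a strongly connected subgraph. A state of the loop is an *exit* if it has a path to the final state that does not visit the loop again.

**Algorithm 1.** Structuring a net $\mathcal W$ with visible choices.

1. If $\mathcal W$ is not N-free, return "not structurable".
2. Compute the minimal chart.
3. Apply the rules, in any order, as long as possible.
4. If only the final state is left, define its variable as $1$ and return the recorded definitions. Otherwise return "not structurable".

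**Theorem 3.** *For a net $\mathcal W$ with visible choices the following are equivalent:*

1. *$\mathcal W$ is structurable.*
2. *$\mathcal W$ is N-free, and its minimal chart has no loop with two exits.*
3. *$\mathcal W$ is N-free, and every maximal sequence of rule applications reduces its minimal chart to the final state.*

*Algorithm 1 decides these conditions in polynomial time. If they hold, it returns an equivalent term as a non-recursive system of definitions of polynomial size.*

*Proof Sketch.* Terms have neither obstacle, and equivalence cannot remove one. The rules create no loop with two exits, and they get stuck only in the presence of such a loop.

### 5.1 Structuring the example

The chart of the net of Section 2.1 has an $s$-edge from the root to a fork with branches for $a$ and $u$. This fork leads to a choice state $h$. From $h$, an $\mathit{ok}$-edge leads to the final state, and a $\mathit{redo}$-edge leads to a fork for $a$ and $b$, which returns to $h$. We shortcut the second fork and apply the iteration rule to $h$. Further shortcuts give

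$$s;(a\parallel u);\big((\mathit{redo};(a\parallel b))*\mathit{ok}\big).$$

Now let $\mathit{redo}$ mark a new place $v$ instead, and add $\mathit{again}:v\to p,q$ and $\mathit{stop}:v\to o$. The net is still N-free. But the loop now has two exits, so the net is not structurable.

### 5.2 Extension to silent choices

A *process tree* is an expression over $\Sigma$ and $1$ with unrestricted use of sequence, choice, parallel composition and Kleene star. It denotes a set of labelled partial orders. The *language* of a net is the set of labelled orders formed by the visible events of its runs from $\{i\}$.

**Theorem 4.** *The language of a net with arbitrary silent transitions is denoted by a process tree iff the net is N-free. This can be decided in polynomial time.*

The existence of the tree follows from a bounded-width argument in the style of Lodaya and Weil [16], and we claim no polynomial bound on its size. The new part is the decision procedure.

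## 6 Conclusion

We have characterized the structurable sound free choice workflow nets, with arbitrary cycles, by two obstacles, and we have given a polynomial algorithm for the problem. The interplay of cycles and concurrency creates no third obstacle.

Two questions remain open. One is the variant with silent decisions under weak bisimilarity. The other is whether the maximal structuring of [19], which handles models that can only be structured in part, extends to cyclic nets.

## A Appendix

### A.1 Proofs of Section 3

**Proof of Lemma 1.** In each cluster $c$ select a transition at minimal distance from $o$, and let $p_c$ be its successor on a shortest path to $o$. Either $p_c=o$, or the selected transition of $c'=[p_c]$ is closer to $o$.

Consider a sequence of selected transitions. By safety, $c$ fires at most once in the first case, and at most once more than $c'$ in the second. So the sequence is finite. If it is maximal, its last marking enables no cluster, and is $\{o\}$ by soundness. Then all tokens put on $p_c\ne o$ have been consumed, so $c$ fires at most as often as $c'$. By induction on the distance, $c$ fires at most once. ∎

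**Proof of Lemma 2.** We have $I([i])=\{i\}$. Suppose $t\in d$ has an output place in $d'$. Firing $t$ at $I(d)$, and then selected transitions outside $d'$, yields $I(d')$ in at most $|T|+1$ steps. So all blocking markings, and hence $\prec$, can be computed in polynomial time.

(a) Let $e$ be the event reached by following the token, and let $f$ be the first $c$-event. Assume $f<e$, and fire the events strictly below $f$. The resulting marking enables $c$. Since $e$ has not occurred, this marking contains a token of the followed chain. That token is not consumed by $f$, so it lies outside $c$.

Now fire the selected transition of $c$. The cluster $c$ is still pending, so continuing with selected transitions fires it again. This contradicts Lemma 1.

(b) Let $e$ be the first $c$-event and $f$ the first $d$-event.

Suppose $f<e$. Fire all events except $f$ and those above it. The only minimal event left is $f$, so the marking reached is $I(d)$. By (a), the chain of tokens leading to $e$ still has a token at this marking. Hence $d\prec c$.

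Suppose $f\not<e$. Fire the events strictly below $e$. Now $c$ is enabled, and $d$ is still pending by (a). Fire the selected transition of $c$, and then selected transitions outside $d$, until $I(d)$ is reached. If $c$ were pending at $I(d)$, continuing with selected transitions would fire it twice. Hence $d\not\prec c$. ∎

**Proof of Theorem 1.** We put three pebbles $x,y,z$ on $i$. A transition $t$ is *playable* if some pebble lies in ${}^\bullet t$ and no pebble lies in a cluster $d\prec[t]$. Playing $t$ moves each pebble of ${}^\bullet t$ to some place of $t^\bullet$.

We claim that the plays describe exactly the ways of following three tokens through a firing sequence from $\{i\}$. If $t$ fires and consumes a pebbled token, then it is playable by Lemma 2(b). Conversely, let a reachable marking $M$ mark the pebbled places, and let $t$ be playable. Take any run from $M$. By Lemma 2(b), the events strictly below its first $[t]$-event consume no pebbled token. We can fire them, and then $t$. This proves the claim.

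We show that the net has an N iff there are visible transitions $t_1,\dots,t_4$ and a play $\rho_0\,t_2\,\rho_1\,t_1\,\rho_2\,t_3$ such that:

1. when $t_2$ is played, $x\in{}^\bullet t_1$, $y,z\in{}^\bullet t_2$, and $[t_2]\not\preceq[t_1]$;
2. $\rho_1$ does not move $x$, and when $t_1$ is played, $z\in{}^\bullet t_4$ and $[t_1]\not\preceq[t_4]$;
3. $\rho_2t_3$ does not move $z$, and when $t_3$ is played, $x,y\in{}^\bullet t_3$.

Given such a play, realize it by a firing sequence. By soundness and free choice, the sequence extends to a run in which $t_4$ consumes the token of $z$. Let $e_1,\dots,e_4$ be the four events. The pebbles give $e_1<e_3$, $e_2<e_3$ and $e_2<e_4$. Lemma 2(b) gives $e_2\not<e_1$ and $e_1\not<e_4$, and the latter implies $e_3\not<e_4$. Since the events occur in the order $e_2,e_1,e_3,e_4$, they form an N.

Given an N, reorder the run as follows: the events below $e_1$ or $e_2$; then $e_2$; the remaining events below $e_4$; then $e_1$; the remaining events below $e_3$; then $e_3$. Let $x$, $y$ and $z$ follow causal chains from the initial token through $e_1$ to $e_3$, through $e_2$ to $e_3$, and through $e_2$ to $e_4$, respectively. When $e_2$ occurs, $e_1$ is enabled, and when $e_1$ occurs, $e_4$ is enabled. So conditions 1–3 hold by Lemma 2(b).

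For fixed $t_1,\dots,t_4$, the existence of the play is a reachability question in a graph with $O(|P|^3)$ vertices. ∎

### A.2 Proofs of Section 4

We need two auxiliary lemmas.

**Lemma 7.** (a) *The tokens that a complete history of $(M,B)$ produces and does not consume are those on $I(B)\setminus M$. Each of them lies causally above a visible event of the history.*

(b) *Two fragments $(M,B)$ and $(M,B')$ with disjoint active sets never consume the same token of $M$.*

*Proof.* In a run from $M$, the token on $p\ne o$ is consumed by the first $[p]$-event, which may be silent. By Lemma 2(b), a complete history leaves this token untouched iff $d\preceq[p]$ for some $d\in B$.

Apply this to $(I(B),B)$, whose only history is empty. It shows that every $p\neq o$ in $I(B)$ satisfies the condition. So the tokens on $M\cap I(B)$ are untouched, which gives the first statement of (a). The second holds because $M$ is stable.

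For (b), the consumer of $p$ is minimal or lies above a minimal event. So $d\preceq[p]$ for some $d$ enabled at $M$. This $d$ is frozen in at least one of the two fragments. ∎

**Lemma 8.** *In an N-free order, let $U$ be connected and downward closed, let $w$ be incomparable with all of $U$, and let $w<f$. If $f$ is above some element of $U$, then it is above all of them.*

*Proof.* Otherwise, connectedness gives $u'<u$ in $U$ with $u'<f$ and $u\not<f$. Then $w,u',f,u$ form an N. ∎

**Proof of Lemma 3.** We proceed in three steps.

*Step 1: partitions.* Take any partition $A_1,\dots,A_k$ of the active set, and let $(M,B_j)$ be the fragment with active set $A_j$. In a run from $M$, its part $U_j$ consists of the events that depend only on minimal events of $A_j$. The sets $U_j$ are disjoint and downward closed, and hence mutually incomparable.

Conversely, by Lemma 7(b), any histories of these fragments can be interleaved freely, with no causality between them. After complete histories of all of them, the marking is $M+\sum_j(I(B_j)-M)$. So its closure $M'$ does not depend on the histories.

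It follows that *if one complete history of a fragment is disconnected, then all are*. Indeed, a disconnected history gives a partition $A_1,A_2$ for which $(M',B)$ has no active cluster. Then every complete history has the form $U_1\parallel U_2$.

*Step 2: choosing the partition.* Compute a complete history of $(M,B)$ using selected transitions. It has at most $|T|$ events, is N-free, and has at least two minimal events. So it has the form $(V_1\parallel\dots\parallel V_k);V_0$, where $k\geq2$, the orders $V_1,\dots,V_k$ are connected, and $V_0$ may be empty.

Let $A_j$ be the set of clusters of the minimal events of $V_j$, and define $B_j$ and $M'$ as in Step 1. Then $V_j$ is the part of $(M,B_j)$. By Step 1, $[\![M,B_j]\!]$ is connected.

*Step 3: synchronization.* Let $U_1,\dots,U_k$ be any complete histories of these fragments, followed by an event $f$ of an active cluster of $(M',B)$. We claim that $f$ is above every event of every $U_j$. This holds for $V_1,\dots,V_k$. So it suffices to show that the claim is preserved when one $U_j$ is replaced by another history $U'_j$.

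A causal chain from $U_l$ to $f$ runs inside the $l$-th fragment to a token on $I(B_l)\setminus M$. From there it continues through the connectors fired in the closure. For $l\ne j$ the replacement does not affect such a chain, so $f$ is still above all of $U_l$. For $l=j$ it does not affect the second half of the chain. So, by Lemma 7(a), $f$ is above some event of $U'_j$. By Lemma 8, with $w$ taken from another $U_l$, it is above all of $U'_j$. This proves the claim.

Hence the complete histories of $(M,B)$ are exactly the interleavings of complete histories of the $(M,B_j)$, followed in series by a complete history of $(M',B)$. So the two sides of the equation have the same sequences of transitions, with the same orders. A node is determined by its sequence on both sides, since by safety no two branches enable the same transition at once. The trees are therefore equal. ∎

**Proof of Lemma 4.** Apply Lemma 2 to the marking right after $e$. By (a), the events reached from $e$ through connectors alone are the first $c$-events after $e$, for the visible clusters $c$ with a connector path from $t^\bullet$. Every event above $e$ is one of these or lies above one. So the covers of $e$ are the minimal ones among them. By (b), these are given by $\mathit{next}(t)$. ∎

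**Proof of Lemma 5.** (a) Let $(M,B)$ have active set $A$ and boundary $X$. For its histories define

$$S(\varepsilon)=A,\qquad S(\sigma t)=(S(\sigma)\setminus\{[t]\})\cup\mathit{next}(t).$$

Extend a history $\sigma$ to a run, and let $U$ be the part of the fragment. Call an event outside $\sigma$ a *candidate* if it is minimal in $U$ or covers an event of $\sigma$. By Lemma 4, the candidates are the first $c$-events after $\sigma$ for $c\in S(\sigma)$, and these clusters are pending after $\sigma$. We claim that the active set after $\sigma$ is

$$\{c\in S(\sigma)\setminus X\mid \text{there is no } d\in S(\sigma)\text{ with } d\prec c\}.$$

Let $c$ be active after $\sigma$. Its next event lies in $U$ and is minimal among the remaining events, so it is a candidate. By Lemma 2(b), no pending $d$ satisfies $d\prec c$. This applies to the clusters of $S(\sigma)$. It also applies to those of $B$, so $c\notin X$ by (B1).

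Conversely, let $f$ be a candidate whose cluster $c$ is neither in $X$ nor active. By (B2), $f\in U$. Since $c$ is not active, $f$ lies above a minimal remaining event $g$. Then $g\in U$, so $g$ is a candidate. By Lemma 2(b), its cluster $d$ satisfies $d\prec c$. This proves the claim.

So the histories depend only on $A$ and $X$. By Lemma 4, so do their causal orders.

(b) Consider a run consisting of a complete history $U$, with last transition $t$, and a continuation from $I(B)$. Let $Z$ be the set of events outside $U$ that lie above some event of $U$. Each $f\in Z$ lies above a frozen event, and frozen events are incomparable with all of $U$. By Lemma 8, $f$ is above all of $U$.

So the events outside $U$ that cover an event of $U$ are the minimal elements of $Z$. These are also exactly the covers of the last event of $U$. By Lemma 4, their clusters form the set $\mathit{next}(t)$.

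By Lemma 7(a), $Z$ consists of the events of the continuation that lie above a token on $I(B)\setminus M$. Thus $Z$ does not change if we replace $U$ by another complete history and keep the continuation. So $\mathit{next}(t)$ is the same for all complete histories, which gives (B2).

Finally, each $c\in\mathit{next}(t)$ is pending at $I(B)$, and its next event lies above a frozen event. Lemma 2(b) gives (B1). ∎

**Proof of Theorem 2.** The states are pairs $(A,X)$. Each is represented by the first fragment found with active set $A$ and boundary $X$, and has the behavior of that fragment. By Lemma 5(a), the choice of fragment does not affect the behavior.

The root is represented by the closure of $\{i\}$, with $B=X=\emptyset$. A state $(A,X)$ with representative $(M,B)$ is expanded as follows.

- If $A=\emptyset$, it is the final state. All such pairs are identified.
- If $A=\{c\}$, it is a choice state. For each $t\in c$ it has an edge labelled $\ell(t)$ to the state of the fragment reached by $t$, with boundary $X$. The required equation holds because all later events of the fragment lie above the first.
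- If $|A|\geq2$, it is a fork, given by Lemma 3. Its branches get the boundaries of Lemma 5(b), and the target of its edge keeps $X$.

All widths are at most $|T|$, since the events of one cluster are ordered. Each expansion takes polynomial time, so it remains to count the states.

Consider the target $(A',X)$ of an edge. Let $e$, an occurrence of $t$, be the last event before the target is reached. All remaining events of the fragment lie above $e$. So the minimal ones are the covers of $e$ that belong to the fragment. By Lemma 4 and the boundary conditions, $A'=\mathit{next}(t)\setminus X$.

Every boundary used is empty or of the form $\mathit{next}(t')$. Hence $O(|T|^2)$ states are the root or the target of an edge. Every other state is obtained from one of these by repeatedly passing to branches. Since branches partition the active set into at least two pieces, each of them yields at most $2|T|$ further states. ∎

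**Proof of Lemma 6.** We first show that $\sim$ has the three properties. The complete histories of a final state, a choice state and a fork have no, exactly one, and at least two minimal events, respectively. So equivalent states are of the same kind. In a choice state the first event causes all others, so matching first moves lead to equivalent states.

For forks, call $n>0$ a *cut* of a complete history if all events after position $n$ lie above all of the first $n$ events. The least cut is the end of the parallel phase, because there are at least two nonempty branches. So matching histories finish this phase at the same time. Hence the targets are equivalent, and so are the parallel compositions of the branches.

It remains to prove that, for connected behaviors, $Q_1\parallel\dots\parallel Q_k\sim R_1\parallel\dots\parallel R_l$ implies that the multisets of classes agree. Counting the components of a complete history gives $k=l$. We use induction on $k$, where $k=1$ is trivial.

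Let $k\geq 2$. Execute a complete history of one $Q_j$, and then complete the others. The first phase forms a connected component, so the matching phase is a complete history of one $R_m$. After this phase, the compositions without $Q_j$ and without $R_m$ are equivalent. By induction and symmetry, every submultiset of size $k-1$ of either side is contained in the other side.

If one side has two different classes, then each of its multiplicities is attained in such a submultiset, and so the sides agree. Otherwise each side has a single class, and these coincide because $k-1\ge1$.

Finally, take any equivalence with the three properties. Related states are bisimilar up to depth $n$, by induction on $n$ and, for fixed $n$, on the width. Indeed, the targets of edges matter only up to depth $n-1$, and branches have smaller width. Since behaviors are finitely branching, related states are equivalent. ∎

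### A.3 Proofs of Section 5

**Proof of Theorem 3.**

*(1) ⇒ (2).* Let $\mathcal W$ be equivalent to a term. The histories of terms are N-free, and equivalence preserves the orders of histories. So $\mathcal W$ is N-free.

We build a chart for the term. First remove the operands $1$ of sequential and parallel compositions, and flatten nested parallel compositions. The operands of $\parallel$ are then connected. Write guarded terms as sums $\sum_j a_j;Q_j$. For a term $Q$ and a state $z$, define a state $\langle Q,z\rangle$ with behavior $Q;[\![z]\!]$:

- $\langle1,z\rangle=z$ and $\langle Q;R,z\rangle=\langle Q,\langle R,z\rangle\rangle$.
- For $\sum_j a_j;Q_j$, create a choice state with $a_j$-edges to $\langle Q_j,z\rangle$.
- For $(\sum_j a_j;Q_j)*(\sum_m b_m;R_m)$, create a choice state $h$, the *head*, with $a_j$-edges to $\langle Q_j,h\rangle$ and $b_m$-edges to $\langle R_m,z\rangle$.
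- For $Q_1\parallel\dots\parallel Q_k$, create a fork with target $z$ and branches $\langle Q_j,\mathit{final}\rangle$.

Apart from branches, the states created for $\langle Q,z\rangle$ have edges only to each other and to $z$. So, by induction on the term, every loop with at least two states contains some head $h$, and otherwise contains only states created for its bodies $\langle Q_j,h\rangle$. Every path from these states to the final state visits $h$. Hence no loop of this chart has two exits.

Now assume that the minimal chart of $\mathcal W$ has a loop $C$ with exits $u\ne v$. The roots of the two charts are equivalent. So, by Lemma 6, every state of the minimal chart has an equivalent state in the chart of the term. Moreover, its paths can be lifted from any such state.

In the chart of the term, take the subgraph induced by the states equivalent to members of $C$. Let $C'$ be a bottom strongly connected component of it. Lifting paths inside $C$ shows that $C'$ contains states $u'\sim u$ and $v'\sim v$. They are distinct by minimality. The paths that leave $C$ from $u$ and $v$ lift to paths from $u'$ and $v'$ to the final state. Again by minimality, these do not return to $C'$. So $C'$ has two exits, a contradiction.

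*(2) ⇒ (3).* Every rule decreases the number of edges and preserves the existence of paths to the final state.

We show that no rule creates a loop with two exits. Merge and iteration only delete edges of the underlying graph. Consider a shortcut of $s\to s'$, and a loop $C$ with two exits after it. If $C$ contains $s'$ and a former predecessor of $s$, add $s$ to $C$. In either case we obtain a loop of the old graph. If one of the two exit paths uses a new edge, then it visits $s'$. So $s'\notin C$, and $s$ was not added. Hence both states were already exits in the old graph.

Now assume that no rule is applicable and some non-final state is left. Then every non-final state has at least two successors other than itself. Choose a minimal nonempty set $C$ of non-final states such that all edges leaving $C$ lead to one state $z$. The set of all non-final states is of this kind, so $C$ exists.

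A bottom strongly connected component of $C$ is also of this kind, so $C$ is a loop. It has at least two states, by the bound on successors. If only one state $h\in C$ had an edge to $z$, then $C\setminus\{h\}$ would be a smaller such set. So two states of $C$ have edges to $z$.

A shortest path from $z$ to the final state avoids $C$, since it could leave $C$ only by returning to $z$. Hence $C$ has two exits, a contradiction.

*(3) ⇒ (1).* The rules preserve the following invariant for every non-final state $s$. We have $[\![s]\!]\sim\sum Q;[\![s']\!]$, summed over the edges $s\xrightarrow{Q}s'$, and the labels are guarded if $s$ has more than one edge. For merge this is right distributivity, and for shortcut it is substitution. For iteration it is the uniqueness of solutions of guarded equations. So all recorded definitions are valid.

The definition of $Y_s$ mentions variables of branches, which have smaller width than $s$. It also mentions one variable $Y_{s'}$, where $s'$ has no larger width and is deleted later or is final. So the system is not recursive, and the variable of the root denotes a term equivalent to $\mathcal W$.

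*Complexity.* Lines 1 and 2 of the algorithm take polynomial time by Theorems 1 and 2 and Lemma 6. If the chart has $m$ edges, then at most $m$ rules are applied. With shared subterms, each creates $O(m)$ new term nodes. ∎

**Proof of Theorem 4.** Process trees denote only N-free orders, and N-freeness is decidable in polynomial time by Theorem 1. It remains to construct a tree for an N-free net.

Consider firing sequences from a subset $K$ of a reachable marking to a marking $K'$. The *type* of such a sequence records:

- the markings $K$ and $K'$;
- which initial tokens are causally below, or equal to, which final tokens;
- the set of pairs (initial tokens below $e$, final tokens above $e$), for the visible events $e$.

There are finitely many types. The types of two sequences determine the type of their concatenation and of their disjoint union. They also determine whether, in the concatenation, all visible events of the first lie below all those of the second.

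Let $L(\theta)$ be the set of N-free visible orders of sequences of type $\theta$. By induction on $w$ we construct expressions $E(\theta,w)$ that denote a subset of $L(\theta)$ containing all its members of width at most $w$. We temporarily allow an expression for the empty set. For $w=0$ we take this expression or $1$. Let $w>0$.

First consider a sequence with visible order $U\parallel V$, where both parts are nonempty. Split all its events into four groups, according to whether they depend on neither part, only on $U$, only on $V$, or on both. Here an event depends on itself. The first and the last group are silent, and the middle two use disjoint tokens. So the sequence is a silent sequence, followed by a disjoint union, followed by a silent sequence.

Let $E'(\theta,w)$ be the sum of the expressions $E(\theta_1,w-1)\parallel E(\theta_2,w-1)$ over all decompositions of this form with type $\theta$, where $\theta_1,\theta_2$ are the types of the middle groups. Add the members of $L(\theta)$ with at most one event. Then $E'(\theta,w)$ denotes a subset of $L(\theta)$. It contains every member of width at most $w$ that is not a proper series composition.

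An arbitrary member is a series composition of such orders, and its sequence can be reordered into corresponding factors. A finite automaton can read the types of the factors and store the type of the prefix read so far. It checks that each composition is in series and that the total type is $\theta$. Take a regular expression for this automaton, and replace each letter $\theta'$ by $E'(\theta',w)$. The result is $E(\theta,w)$.

Every run has width at most $|T|$. So the language of an N-free net is denoted by the sum of the $E(\theta,|T|)$ over the types from $\{i\}$ to $\{o\}$. This language is nonempty, so the expression for the empty set can be eliminated. ∎
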